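\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cok}{cok}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\tors}[1]{\langle #1\rangle}
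\newcommand{\Amod}{A\mbox{-}\mathrm{mod}}
\newcommand{\AMod}{A\mbox{-}\mathrm{Mod}}
\numberwithin{equation}{section}

\begin{document}
\title{Universal localisations of hereditary and Nakayama algebras: direct proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Marks' classification of the universal localisations of a Nakayama algebra. An orthogonal collection of modules is a nested family of intervals. We obtain its localisation by inverting, for each vertex, the path to that vertex from the start of the smallest interval containing it, and by killing the vertices that lie in no interval. The same paths give the correspondence with support $\tau$-tilting modules. We also prove the hereditary counterpart directly from the definition of a tilting module.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Universal localisation, due to Cohn and Schofield (\cite{Sch}), makes a given set of maps between finitely generated projective modules invertible. The result is always a ring epimorphism $A\to B$ with $\Tor_1^A(B,B)=0$. The difficulty in classifying localisations lies in the converse: given such an epimorphism, one has to find the maps to invert. Marks (\cite{M}) classified the finite dimensional localisations of hereditary algebras and of Nakayama algebras over an algebraically closed field $\K$, and related them to tilting theory. We give simpler proofs of his three main theorems, keeping his lettering.

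For a support tilting or support $\tau$-tilting module $T$, let $\Sigma_T$ consist of the indecomposable summands of $T$ that are not split-projective in $\Gen T$, together with the indecomposable projective modules $P$ with $\Hom_A(P,T)=0$. There are no such $P$ if $T$ is tilting or $\tau$-tilting.

\medskip
\noindent\textbf{Theorem A} (Theorem \ref{thmA}) {\itshape Let $A$ be a finite dimensional hereditary $\K$-algebra. Then $T\mapsto A_{\Sigma_T}$ is a bijection from the equivalence classes of support tilting modules to the epiclasses of finite dimensional universal localisations. Tilting modules correspond to monomorphic localisations. For an idempotent $e$, the support tilting $A/AeA$-modules correspond to the localisations with $A_\Sigma\otimes_AAe=0$.}
\medskip

The proof in \cite{M} combines the classification of wide subcategories by Ingalls and Thomas (\cite{IT}) with the theorem of Krause and \v{S}\v{t}ov\'{\i}\v{c}ek on homological epimorphisms (\cite{KS}). A later approach, for all hereditary rings, uses silting theory (\cite{AMV}). We need none of these results. We check the equality $\Gen A_{\Sigma_T}=\Gen T$ directly, and both finite dimensionality and injectivity of the correspondence follow from it.

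The central result is the classification for Nakayama algebras.

\medskip
\noindent\textbf{Theorem B} (Theorem \ref{thmB}) {\itshape Let $A$ be a Nakayama algebra. Passing to the simple modules is a bijection from the epiclasses of universal localisations of $A$ to the orthogonal collections, that is, the sets $\{X_1,\dots,X_s\}$ of indecomposable modules, up to isomorphism, with $\End_A(X_i)\cong\K$ and $\Hom_A(X_i,X_j)=0$ for $i\neq j$. The universal localisations of $A$ are exactly the ring epimorphisms $A\to B$ with $\Tor_1^A(B,B)=0$.}
\medskip

In \cite{M}, a localisation is encoded by a set of modules with five combinatorial properties, which is transformed in two further steps into an orthogonal collection. The last assertion then follows by counting, using work of Dichev (\cite{D}). The simplest later proof we know is that of Marks and \v{S}\v{t}ov\'{\i}\v{c}ek (\cite[Theorem 4.5]{MS}), which covers all representation finite algebras. It passes from a wide subcategory to a torsion class, then to a support $\tau$-tilting module, and then to an approximation triangle in the derived category. Orthogonal collections enter through a theorem of Ringel (\cite{R1}).

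Our proof starts from the orthogonal collection and writes down the maps to invert, one for each vertex, in formula \eqref{sigma}. One induction on length shows that they work. No torsion classes, tilting theory, approximations or counting are involved. The same formula also exhibits the set $\Sigma_T$, which gives the third theorem.

\medskip
\noindent\textbf{Theorem C} (Theorem \ref{thmC}) {\itshape Let $A$ be a Nakayama algebra. Then $T\mapsto A_{\Sigma_T}$ is a bijection from the equivalence classes of support $\tau$-tilting modules to the epiclasses of universal localisations. The $\tau$-tilting modules correspond to the localisations with $A_\Sigma\otimes_AAe\neq0$ for all idempotents $e\neq0$. For an idempotent $e$, the support $\tau$-tilting $A/AeA$-modules correspond to the localisations with $A_\Sigma\otimes_AAe=0$.}
\medskip

Several of our ingredients are known, and we include their short proofs. Lemma \ref{simples} is a form of Ringel's simplification (\cite{R1}). Lemma \ref{semibrick} and its proof are taken from Asai (\cite{As}) and Ringel (\cite{R3}). In the hereditary case, two observations on split-projectives come from \cite{IT}, the argument that an image is a module over the localisation appears in \cite{AMV}, and the module $B\oplus\cok f$ is studied in \cite{AS,M,AMV}. Non-crossing descriptions of orthogonal collections go back to \cite{D,M}, and formula \eqref{sigma} is related to the description of perpendicular categories in type $\mathbb{A}$ by Kreweras complements (\cite{R2}). For another combinatorial model of the $\tau$-tilting modules, see \cite{Ad}. Our contribution is the use of \eqref{sigma} in Propositions \ref{key} and \ref{explicit}, and the direct route to Theorem A.

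Section \ref{Pre} states the general results that we quote, and Section \ref{Gen} shows that a localisation is determined by its simple modules and by its torsion class. Theorems A, B and C are proved in Sections \ref{Her}, \ref{Nak} and \ref{Tau}. For Theorem B alone, Subsections \ref{Not} and \ref{Epi}, Lemma \ref{simples} and Section \ref{Nak} suffice.

\section{Preliminaries}\label{Pre}

\subsection{Notation}\label{Not}
We fix a finite dimensional algebra $A$ over an algebraically closed field $\K$. We write $\AMod$ for the category of left $A$-modules and $\Amod$ for the finite dimensional ones. For $M$ in $\Amod$, the classes $\Gen M$ and $\add M$ consist of the quotients, respectively the direct summands, of the modules $M^k$. The number of non-isomorphic indecomposable summands of $M$ is $|M|$.

A \textbf{torsion class} is a class in $\Amod$ closed under quotients and extensions. For a module or a set of modules $\Scal$, we write $\tors{\Scal}$ for the smallest torsion class containing it, and $\Filt\Scal$ for the class of modules having a finite filtration with factors in $\Scal$. A module $Q$ in a torsion class $\Tcal$ is \textbf{split-projective} if every surjection $Y\to Q$ with $Y\in\Tcal$ splits. It is then \textbf{Ext-projective}, meaning that $\Ext^1_A(Q,\Tcal)=0$. We allow the empty orthogonal collection and the zero ring.

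\subsection{Ring epimorphisms and localisations}\label{Epi}
Two ring epimorphisms starting in $A$ lie in the same \textbf{epiclass} if they differ by an isomorphism of their targets. For a ring epimorphism $A\to B$, let $\Xcal_B\subseteq\AMod$ be the essential image of the restriction functor. We use three standard facts.
\begin{enumerate}
\item[(E1)] Restriction is fully faithful. The class $\Xcal_B$ is closed under kernels, cokernels and direct sums, and it determines the epiclass (\cite[Proposition XI.1.2]{St}, \cite[Theorem 1.2]{GdP}).
\item[(E2)] We have $\Tor_1^A(B,B)=0$ if and only if $\Ext^1_A$ and $\Ext^1_B$ agree on $B$-modules, that is, if and only if $\Xcal_B$ is closed under extensions (\cite[Theorem 4.8]{Sch}).
\item[(E3)] For a set $\Sigma$ of maps between finitely generated projective modules, there is a ring homomorphism $A\to A_\Sigma$ which is initial among those $A\to R$ with $R\otimes_A\sigma$ invertible for all $\sigma\in\Sigma$. This \textbf{universal localisation} is a ring epimorphism with $\Tor_1^A(A_\Sigma,A_\Sigma)=0$ (\cite[Chapter 4]{Sch}).
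\end{enumerate}
The modules over a localisation have the well-known description
\begin{equation}\label{modules}
\Xcal_{A_\Sigma}=\{X\in\AMod\mid \Hom_A(\sigma,X)\text{ is bijective for all }\sigma\in\Sigma\}.
\end{equation}
Here ``$\subseteq$'' holds by adjunction. For ``$\supseteq$'', apply (E3) to $R=\End_\K(X)$: as an $A$-module $R$ is a product of copies of $X$, and $\Hom_A(\sigma,R)$ is the $R$-dual of $R\otimes_A\sigma$. We put $\Sigma^*:=\Xcal_{A_\Sigma}\cap\Amod$.

To localise at a module $M$ means to localise at its minimal projective presentation $\sigma$. The kernel of $\Hom_A(\sigma,X)$ is $\Hom_A(M,X)$. Surjectivity of $\Hom_A(\sigma,X)$ implies $\Ext^1_A(M,X)=0$, and the converse holds if $\sigma$ is injective.

\subsection{Support tilting and support \texorpdfstring{$\tau$}{tau}-tilting modules}
A module $T$ in $\Amod$ is \textbf{tilting} if it has projective dimension at most one, $\Ext^1_A(T,T)=0$, and there is an exact sequence $0\to A\to T_0\to T_1\to0$ with $T_0,T_1\in\add T$. It is \textbf{$\tau$-tilting} if $\Hom_A(T,\tau T)=0$ and $|T|=|A|$. It is \textbf{support ($\tau$-)tilting} if it is ($\tau$-)tilting over $A/Ae'A$ for some idempotent $e'$. Two such modules $T,T'$ are \textbf{equivalent} if $\Gen T=\Gen T'$.

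Tilting and $\tau$-tilting modules are sincere (\cite[Proposition 2.2]{AIR}). Thus an idempotent annihilates a ($\tau$-)tilting $A/Ae'A$-module exactly when it lies in $Ae'A$. This has the following consequences.
\begin{enumerate}
\item[(S1)] A support ($\tau$-)tilting module $T$ is ($\tau$-)tilting if and only if $eT\neq0$ for all idempotents $e\neq0$.
\item[(S2)] The support ($\tau$-)tilting $A/AeA$-modules are the support ($\tau$-)tilting $A$-modules with $eT=0$.
\item[(S3)] A support $\tau$-tilting module $T$ has exactly $|T|$ non-isomorphic composition factors.
\end{enumerate}
The next result is needed only for Theorem C.

\begin{theorem}[{\cite[Theorem 2.7]{AIR}}]\label{AIR}
The map $T\mapsto\Gen T$ is a bijection from the isomorphism classes of basic support $\tau$-tilting modules to the torsion classes of the form $\Gen M$ with $M\in\Amod$. The Ext-projective modules in $\Gen T$ are those in $\add T$.
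\end{theorem}

\section{Two invariants of finite dimensional localisations}\label{Gen}
In this section $f:A\to B$ is a ring epimorphism with $B$ finite dimensional and $\Tor_1^A(B,B)=0$. Let $\Scal_B$ be the set of simple $B$-modules, regarded as $A$-modules up to isomorphism.

\begin{lemma}\label{simples}
The set $\Scal_B$ is the unique orthogonal collection $\Scal$ with $\Filt\Scal=\Xcal_B\cap\Amod$. It determines the epiclass of $B$.
\end{lemma}

\begin{proof}
By Schur's lemma and (E1), $\Scal_B$ is an orthogonal collection, and by (E2) it satisfies the equality. Let $\Scal$ be another such collection. A simple $B$-module has a $B$-submodule in $\Scal$, so $\Scal_B\subseteq\Scal$. Each member of $\Scal$ contains a simple $B$-module, and equals it by orthogonality. Hence $\Scal=\Scal_B$.

If $A\to C$ is a second such epimorphism with $\Scal_C=\Scal_B$, then $B\in\Xcal_C$. Free presentations and (E1) give $\Xcal_B\subseteq\Xcal_C$, and equality follows by symmetry.
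\end{proof}

\begin{lemma}[\cite{As}, {\cite[Theorem 2.3]{R3}}]\label{semibrick}
For every $M$ in $\Amod$ there is a unique orthogonal collection $\Scal$ with $\tors{\Scal}=\tors{M}$.
\end{lemma}

\begin{proof}
We may take $M$ of least dimension among the modules giving this torsion class. Let $J=\rad\End_A(M)$. The maps in $J^i$ show that $J^iM/J^{i+1}M$ lies in $\Gen(M/JM)$, so $\tors{M/JM}=\tors{M}$. By minimality $J=0$. Hence the distinct indecomposable summands of $M$ form an orthogonal collection.

For uniqueness, note that every non-zero $Y\in\tors{\Scal}$ receives a non-zero map from a member of $\Scal$, because $\{X\mid\Hom_A(X,Y)=0\}$ is a torsion class not containing $Y$. By orthogonality, it follows that
\begin{equation}\label{nosub}
\text{no member of $\Scal$ has a non-zero proper submodule in $\tors{\Scal}$.}
\end{equation}
Now let $\tors{\Scal}=\tors{\Scal'}$ and $S\in\Scal$. Choose non-zero maps $S''\to S'\to S$ with $S'\in\Scal'$ and $S''\in\Scal$. Both are surjective by \eqref{nosub}, so their composite is non-zero and hence invertible. Thus $S\cong S'$, and $\Scal=\Scal'$ by symmetry.
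\end{proof}

\begin{corollary}\label{torsion}
The torsion class $\tors{B}=\tors{\Scal_B}$ determines the epiclass of $B$. If $\tors{B}=\Gen T$ and $e$ is an idempotent, then $B\otimes_AAe=0$ if and only if $eT=0$.
\end{corollary}

\begin{proof}
The module $B$ is filtered by $\Scal_B$ and surjects onto each member of $\Scal_B$. So $\tors{B}=\tors{\Scal_B}$, and the two lemmas apply. Further, $B\otimes_AAe\cong Bf(e)$ vanishes if and only if $eB=0$, and the modules annihilated by $e$ form a torsion class.
\end{proof}

\begin{remark}
In \cite{M}, the bijections of Theorems A and C are first defined by requiring the finite dimensional modules over the localisation to be $\alpha(\Gen T)$. Here $\alpha(\Tcal)$ consists of those $X\in\Tcal$ for which every map $Y\to X$ in $\Tcal$ has its kernel in $\Tcal$. We do not use $\alpha$. That description is recovered from the equality $\alpha(\Tcal)=\Wcal$ for $\Tcal=\tors{B}$ and $\Wcal=\Xcal_B\cap\Amod$ (compare \cite[\S3]{MS}), which can be seen as follows.

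Consider the modules $Y\in\Tcal$ for which every map $g:Y\to X$ with $X\in\Wcal$ has image in $\Wcal$ and kernel in $\Tcal$. They include $\Wcal$ and are closed under quotients. They are closed under extensions, as one sees from the maps $Y'\to X$ and $Y/Y'\to X/g(Y')$ for $Y'\subseteq Y$. Hence $\Wcal\subseteq\alpha(\Tcal)$. Conversely, a non-zero $X\in\alpha(\Tcal)$ receives a non-zero map from some $S\in\Scal_B$, which is injective by \eqref{nosub}. Pulling back along $X\to X/S$ shows that $X/S\in\alpha(\Tcal)$, so $X\in\Wcal$ by induction.
\end{remark}

\section{Hereditary algebras and support tilting modules}\label{Her}
Let $A$ be hereditary, so that $\Ext^1_A$ is right exact in both variables. If $\Ext^1_A(M,M)=0$, then $\Ext^1_A(M,\Gen M)=0$. Maps from $M$ then lift along surjections with kernel in $\Gen M$, so $\Gen M$ is a torsion class. This applies to support tilting modules, since the $A/AeA$-modules are closed under extensions.

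\begin{proposition}\label{TtoB}
Let $T$ be a support tilting module and $B=A_{\Sigma_T}$. Then $B$ is finite dimensional and $\Gen B=\Gen T$.
\end{proposition}

\begin{proof}
Let $T$ be tilting over $A/AeA$. Write $T=U\oplus V$, where the indecomposable summands of $U$ are split-projective in $\Gen T$ and those of $V$ are not. By \eqref{modules},
$$\Xcal_B=\{X\in\AMod\mid eX=0,\ \Ext^1_A(V,X)=0,\ \Hom_A(V,X)=0\}.$$
The first two conditions hold for every $X$ in $\Gen T$.

\emph{We have $B\in\Gen T$.} Take an exact sequence $0\to A/AeA\to T_0\to T_1\to0$ with $T_0,T_1\in\add T$. A split-projective summand of $T_1$ splits off $T_0$ and can be cancelled, so we may assume $T_1\in\add V$. Then $\Ext^1_A(T_1,B)=0$, and the canonical map $A/AeA\to B$ extends to $T_0\to B$. Its image $Y$ lies in $\Gen T$, and $\Hom_A(V,Y)\subseteq\Hom_A(V,B)=0$. Thus $Y\in\Xcal_B$. By (E1), $Y$ is a left ideal of $B$. It contains $1$, so $Y=B$.

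\emph{We have $U\in\Xcal_B$, and hence $U\in\Gen B$.} Let $I$ be the image of a map from $V$ to an indecomposable summand $Q$ of $U$. As $A$ is hereditary, any exact sequence $0\to N\to Z\to I\to0$ is the restriction of an exact sequence $0\to N\to Z'\to Q\to0$. If $Z\in\Gen T$, then $Z'\in\Gen T$ because $Z'/Z\cong Q/I$, and so both sequences split. Thus $I$ is split-projective. It is therefore a summand of $V$, which forces $I=0$.

\emph{We have $T\in\Gen U$.} Let $E=\End_A(T)$. Each indecomposable summand $V'$ of $V$ admits a non-split surjection $T^k\to V'$, and the components $T\to V'\subseteq T$ of this map lie in $\rad E$. Hence $T=U+(\rad E)T$, and Nakayama's lemma gives $T=EU$.
\end{proof}

\begin{proposition}\label{BtoT}
Let $f:A\to B$ be a finite dimensional universal localisation. Then $\ker f=AeA$ for some idempotent $e$, and $B\oplus\cok f$ is a tilting $A/AeA$-module.
\end{proposition}

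\begin{proof}
Put $I=\ker f$ and let $X\in\Gen B$. By (E2), $\Ext^1_A(B,B)=0$, so $\Ext^1_A(B,X)=0$. Every map $A\to X$ lifts to some $B^k$ and therefore factors through $f$. The exact sequence
\begin{equation}\label{seq}
0\to A/I\to B\to\cok f\to0
\end{equation}
now gives $\Ext^1_A(\cok f,X)=0$ and $\Ext^1_A(A/I,X)=0$. In particular, $B\oplus\cok f$ has no self-extensions. Moreover, every map $I\to B$ extends to $A$ and is therefore zero.

As $I$ is projective, $\add I=\add Ae$ for an idempotent $e$, so $I\subseteq AeA$. From $\Hom_A(Ae,B)=0$ we get $e\in I$. Thus $I=AeA$. The algebra $A/AeA$ is again hereditary, and \eqref{seq} is the sequence required of a tilting module.
\end{proof}

\begin{theorem}\label{thmA}
The map $T\mapsto A_{\Sigma_T}$ induces bijections, on equivalence classes and epiclasses, between
\begin{enumerate}
\item support tilting modules and finite dimensional universal localisations;
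\item tilting modules and monomorphic finite dimensional universal localisations;
\item support tilting $A/AeA$-modules and finite dimensional universal localisations with $A_\Sigma\otimes_AAe=0$, for each idempotent $e$.
\end{enumerate}
The inverse sends $f:A\to B$ to $B\oplus\cok f$.
\end{theorem}

\begin{proof}
ad(1): Proposition \ref{TtoB} gives $\tors{A_{\Sigma_T}}=\Gen T$. So the map is injective, and it is well defined on equivalence classes by Corollary \ref{torsion}. Given $f:A\to B$, the module $T=B\oplus\cok f$ is support tilting by Proposition \ref{BtoT}, and $\Gen T=\tors{B}$. Hence $A_{\Sigma_T}$ and $B$ lie in the same epiclass.

ad(2) and (3): By Proposition \ref{BtoT}, $f$ is injective if and only if $f(e)\neq0$ for all idempotents $e\neq0$. Now apply Corollary \ref{torsion}, (S1) and (S2).
\end{proof}

\section{Nakayama algebras and orthogonal collections}\label{Nak}
From now on $A$ is a \textbf{Nakayama algebra}, so its indecomposable projective and injective modules are uniserial. Then $A$ is representation finite, and every $A$-module is a direct sum of finite dimensional uniserial modules (\cite[Theorem 32.3]{AF}). This yields a special case of \cite[Corollary 2.3]{GdP}.

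\begin{lemma}\label{fd}
If $A\to B$ is a ring epimorphism, then $B$ is finite dimensional.
\end{lemma}

\begin{proof}
The element $1$ lies in a finite dimensional direct summand of ${}_AB$. The projection onto this summand is $B$-linear by (E1) and fixes $1$, so it is the identity.
\end{proof}

We recall the description of the indecomposable modules when $A$ is basic and connected (\cite[\S V.3]{ASS}). Then $A$ is a quotient of the path algebra of the cycle with vertex set $\mathbb{Z}/n$ and arrows $v\to v+1$. A linear quiver is included by letting one arrow be zero. For $v\in\mathbb{Z}$ put $P_v=Ae_v$, reading the index modulo $n$.

For an interval $[a,b]$ of integers, let $M[a,b]$ be the representation with basis $x_a,\dots,x_b$, where $x_i$ sits at the vertex $i$ and the arrow starting there sends $x_i$ to $x_{i+1}$, with $x_{b+1}=0$. Every indecomposable $A$-module $X$ is isomorphic to some $M[a,b]$. The intervals \textbf{representing} $X$ in this way are the translates of $[a,b]$ by multiples of $n$. For $a\le v$, let $p_{a,v}:P_v\to P_a$ be given by the path of length $v-a$ starting at $a$. We need two facts.
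\begin{enumerate}
\item[(N1)] If $a\le a'\le b\le b'$, then $M[a',b']\twoheadrightarrow M[a',b]\hookrightarrow M[a,b]$ is a non-zero map. It is invertible only if $[a,b]=[a',b']$.
\item[(N2)] For $X$ indecomposable, $\Hom_A(p_{a,v},X)$ is bijective if and only if every interval representing $X$ contains both or neither of $a$ and $v$.
\end{enumerate}
For (N2), note that the map in question is the action $e_aX\to e_vX$ of the path. It sends a basis vector $x_{a+kn}$ to $x_{v+kn}$ if the latter is a basis vector, and to zero otherwise.

\begin{proposition}\label{key}
For every orthogonal collection $\Scal$ there is a set $\Sigma_\Scal$ of maps between finitely generated projective modules with $\Sigma_\Scal^*=\Filt\Scal$.
\end{proposition}

\begin{proof}
By \eqref{modules}, the claim concerns only the category $\Amod$ and can be checked block by block. So let $A$ be basic and connected. Let $\Ical$ be the set of all intervals representing members of $\Scal$. Non-zero maps between members of $\Scal$ are invertible. Hence, by (N1), if two different intervals in $\Ical$ meet, then one lies inside the other and contains neither of its endpoints. In particular,
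\begin{equation}\label{nested}
\text{an interval in $\Ical$ that contains an endpoint of another one contains all of it.}
\end{equation}
Call $v\in\mathbb{Z}$ \textbf{covered} if it lies in an interval of $\Ical$, and in that case let $[l(v),r(v)]$ be the smallest such interval. Define
\begin{equation}\label{sigma}
\sigma_v:=\begin{cases} p_{l(v),v}:P_v\to P_{l(v)} & \text{if $v$ is covered,}\\ 0\to P_v & \text{otherwise.}\end{cases}
\end{equation}
This map depends only on $v$ modulo $n$. We put $\Sigma_\Scal=\{\sigma_1,\dots,\sigma_n\}$.

If $v$ is not covered, then $e_v$ annihilates $\Scal$. If $v$ is covered, then an interval in $\Ical$ containing $v$ contains $l(v)$ by minimality, and one containing $l(v)$ contains $v$ by \eqref{nested}. So $\Scal\subseteq\Sigma_\Scal^*$ by (N2), and hence $\Filt\Scal\subseteq\Sigma_\Scal^*$.

Conversely, let $X\in\Sigma_\Scal^*$. We use induction on the length and may assume $X=M[c,d]$. As $e_cX\neq0$, the integer $c$ is covered. By (N2) for $\sigma_c$, the interval $[c,d]$ contains $l(c)$, so $l(c)=c$. Thus $[c,b]\in\Ical$ for $b=r(c)$, and \eqref{nested} gives $l(b)=c$. By (N2) for $\sigma_b$, the interval $[c,d]$ contains $b$. Therefore $X$ surjects onto $M[c,b]\in\Scal$. The kernel lies in $\Sigma_\Scal^*$ and is shorter than $X$, so $X\in\Filt\Scal$.
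\end{proof}

\begin{theorem}\label{thmB}
The map $B\mapsto\Scal_B$ is a bijection from the epiclasses of universal localisations of $A$ to the orthogonal collections, with inverse $\Scal\mapsto A_{\Sigma_\Scal}$. The universal localisations of $A$ are exactly the ring epimorphisms $A\to B$ with $\Tor_1^A(B,B)=0$.
\end{theorem}

\begin{proof}
By Lemmas \ref{fd} and \ref{simples}, the map $B\mapsto\Scal_B$ is defined and injective on the epiclasses of all ring epimorphisms with $\Tor_1^A(B,B)=0$. These include the universal localisations, by (E3). By Proposition \ref{key} and Lemma \ref{simples}, every orthogonal collection $\Scal$ is the image of the universal localisation $A_{\Sigma_\Scal}$. Both assertions follow.
\end{proof}

\section{Nakayama algebras and support \texorpdfstring{$\tau$}{tau}-tilting modules}\label{Tau}
As $A$ is representation finite, each torsion class equals $\Gen M=\tors{M}$, where $M$ is the sum of its indecomposable modules. By Theorem \ref{AIR} and Lemma \ref{semibrick}, the relation
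\begin{equation}\label{match}
\Gen T=\tors{\Scal}
\end{equation}
is therefore a bijection between basic support $\tau$-tilting modules $T$ and orthogonal collections $\Scal$. We show that the maps \eqref{sigma} present the modules in $\Sigma_T$.

\begin{proposition}\label{explicit}
If $T$ and $\Scal$ satisfy \eqref{match}, then $\Sigma_T^*=\Filt\Scal$.
\end{proposition}

\begin{proof}
Again we may assume $A$ basic and connected, and we keep the notation of the proof of Proposition \ref{key}. By \eqref{match}, $e_vT=0$ if and only if $v$ is not covered. So by (S3), $|T|$ is the number of covered $v$ in $\{1,\dots,n\}$. For each such $v$ we construct an indecomposable Ext-projective module $T_v$ in $\Gen T$.

If $l(v)<v$, let $T_v=M[l(v),v-1]$. This is a non-zero proper quotient of the indecomposable module $M[l(v),r(v)]\in\Scal$. Hence it lies in $\Gen T$, it is not split-projective, and $\sigma_v$ is its minimal projective presentation. The modules $X$ with $\Hom_A(\sigma_v,X)$ surjective form a torsion class, since the cokernel of this map is right exact in $X$. That class contains $\Scal$, and hence $\Gen T$. So $T_v$ is Ext-projective.

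If $l(v)=v$, let $T_v$ be the longest module of the form $M[v,d]$ in $\Gen T$. It exists since $M[v,r(v)]\in\Scal$. As $T_v$ is uniserial, a surjection $Y\to T_v$ in $\Gen T$ is already surjective on an indecomposable summand of $Y$. This restriction is an isomorphism by maximality. So $T_v$ is split-projective.

The modules of the first kind have distinct socles, and those of the second kind have distinct tops. Only the latter are split-projective. We have thus found $|T|$ non-isomorphic indecomposable Ext-projectives, and Theorem \ref{AIR} gives $T\cong\bigoplus_vT_v$. Consequently, the minimal projective presentations of the modules in $\Sigma_T$ are the maps $\sigma_v$ other than the identity maps. Proposition \ref{key} finishes the proof.
\end{proof}

\begin{theorem}\label{thmC}
The map $T\mapsto A_{\Sigma_T}$ induces bijections, on equivalence classes and epiclasses, between
\begin{enumerate}
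\item support $\tau$-tilting modules and universal localisations;
\item $\tau$-tilting modules and universal localisations with $A_\Sigma\otimes_AAe\neq0$ for all idempotents $e\neq0$;
\item support $\tau$-tilting $A/AeA$-modules and universal localisations with $A_\Sigma\otimes_AAe=0$, for each idempotent $e$.
\end{enumerate}
The inverse sends $B$ to the sum of the indecomposable Ext-projectives in $\tors{B}$.
\end{theorem}

\begin{proof}
ad(1): By Proposition \ref{explicit} and Lemma \ref{simples}, the map is the composite of the bijection \eqref{match} with that of Theorem \ref{thmB}. Moreover $\tors{A_{\Sigma_T}}=\tors{\Scal}=\Gen T$, so Theorem \ref{AIR} gives the inverse.

ad(2) and (3): Apply Corollary \ref{torsion}, (S1) and (S2).
\end{proof}

\begin{example}
Let $A$ be given by the cycle with six vertices, modulo the paths of length five, and let $\Scal=\{M[1,5],M[2,3]\}$. The vertex $6$ is not covered, and the other vertices give the following data.
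$$\begin{array}{c|ccccc}
v & 1 & 2 & 3 & 4 & 5\\ \hline
l(v) & 1 & 2 & 2 & 1 & 1\\
T_v & M[1,5] & M[2,3] & M[2,2] & M[1,3] & M[1,4]
\end{array}$$
The localisation kills $e_6$ and inverts the paths from $2$ to $3$, from $1$ to $4$ and from $1$ to $5$. Thus $\Sigma_T=\{T_3,T_4,T_5,P_6\}$. Both members of $\Scal$ are Ext-projective in $\Gen T$, so the localisation is the semisimple algebra $M_5(\K)\times M_2(\K)$.
\end{example}

\end{document}
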